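\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hn}{\mathcal H^{n-1}}
\DeclareMathOperator{\divv}{div}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[A short proof of Lipschitz bounds under $(p,q)$-growth]{A short proof of Lipschitz bounds for integral functionals with $(p,q)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bella and Sch\"affner on the Lipschitz continuity of local minimizers of
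$$
\int_\Omega F(\nabla u)-fu\,dx,
$$
where $F$ has $(p,q)$-growth and $f\in L^{n,1}$. The proof needs only $\frac qp<1+\frac2{n-1}$, so their additional restriction for small $p$ can be dropped. We reduce the gradient bound to a linear estimate for one directional derivative. That estimate is proved on a fixed cube, by subtracting barriers which are flat across the large slices of a level set.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns interior gradient bounds for local minimizers of
\begin{equation}\label{eq:int}
\mathcal F(w,\Omega):=\int_\Omega F(\nabla w)-fw\,dx .
\end{equation}
For the Poisson equation, the weakest Lorentz condition on $f$ that gives such bounds is $f\in L^{n,1}$, see \cite{Stein,Cianchi}. Beck and Mingione \cite{BM20} showed that the same condition suffices for many nonuniformly elliptic problems. Among them is the following class, whose study goes back to Marcellini \cite{Mar89,Mar91}.

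\begin{assumption}\label{ass}
The integrand $F:\R^n\to[0,\infty)$ is convex and belongs to $C^2(\R^n\setminus\{0\})$. There are $0<\nu\le\Lambda<\infty$, $1<p\le q<\infty$ and $\mu\in[0,1]$ such that, for all $z\neq0$ and $\xi\in\R^n$,
\begin{equation}\label{ass:F}
\begin{cases}
\nu(\mu^2+|z|^2)^{\frac p2}\le F(z)\le\Lambda(\mu^2+|z|^2)^{\frac q2}+\Lambda(\mu^2+|z|^2)^{\frac p2},\\
|\partial^2F(z)|\le\Lambda(\mu^2+|z|^2)^{\frac{q-2}2}+\Lambda(\mu^2+|z|^2)^{\frac{p-2}2},\\
\langle\partial^2F(z)\xi,\xi\rangle\ge\nu(\mu^2+|z|^2)^{\frac{p-2}2}|\xi|^2.
\end{cases}
\end{equation}
\end{assumption}

\begin{definition}\label{def:min}
Let $f\in L^n_{\rm loc}(\Omega)$. A function $u\in W^{1,1}_{\rm loc}(\Omega)$ is a local minimizer of $\mathcal F$ if $\mathcal F(u,\Omega')$ is finite and $\mathcal F(u,\Omega')\le\mathcal F(u+\varphi,\Omega')$ whenever $\Omega'\Subset\Omega$ is open and $\varphi\in W^{1,1}(\Omega)$ has compact support in $\Omega'$.
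\end{definition}

We prove the following.

\begin{theorem}\label{T:1}
Let $\Omega\subset\R^n$, $n\ge3$, be open and bounded, let $f\in L^{n,1}(\Omega)$, and let $F$ satisfy Assumption~\ref{ass} with
\begin{equation}\label{eq:pq}
\frac qp<1+\frac2{n-1}.
\end{equation}
Then every local minimizer $u$ of $\mathcal F$ has $\nabla u\in L^\infty_{\rm loc}(\Omega)$.
\end{theorem}

\begin{remark}
Theorem~\ref{T:1} contains the main result of Bella and Sch\"affner \cite[Theorem~1]{BS24}. They assume
$$
\frac qp<1+\min\biggl\{\frac2{n-1},\frac{4(p-1)}{p(n-3)}\biggr\},
$$
and reach \eqref{eq:pq} when $p\ge2-\frac4{n+1}$ or $f\equiv0$. To our knowledge the remaining cases are new. We also recover their gradient estimate, see Theorem~\ref{T:2}. Earlier, the result was obtained in \cite{BM20} for $\frac qp<1+\min\{\frac2n,\frac{4(p-1)}{p(n-2)}\}$, and in \cite{BS20} under \eqref{eq:pq} for $f\equiv0$, $p\ge2$ and $\mu=1$.
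\end{remark}

We outline the argument. Suppose that $u$ is smooth and that $|\nabla u|$ nearly attains its maximum $M\gg1$ at a point where $\nabla u$ has direction $e$. The derivative $\partial_eu$ solves a linear equation, and on the set $\{\partial_eu>\frac M2\}$ this equation has ellipticity contrast $L\sim M^{q-p}$. We show that, unless $M^{p-1}\lesssim\|f\|_{L^{n,1}}$, this set has measure at least of order $L^{-\frac{n-1}2}$. Chebyshev's inequality then gives $M^{p-\frac{n-1}2(q-p)}\lesssim\int|\nabla u|^p$, and the exponent on the left is positive exactly under \eqref{eq:pq}.

The lower bound on the measure comes from the next statement. We write $|x|_\infty:=\max_i|x_i|$ and $Q:=(-1,1)^n$.

\begin{proposition}\label{P:1}
For $n\ge3$ there is $c_0=c_0(n)\ge1$ with the following property. Let $L\ge1$ and $\e\in(0,1]$. Let $a\in L^\infty(Q;\R^{n\times n})$ be symmetric, let $g\in L^{n,1}(Q;\R^n)$, and let $v\in W^{1,2}(Q)$ satisfy $v\le1$ and
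\begin{equation}\label{eq:sub}
\int_Qa\nabla v\cdot\nabla\varphi\,dx\le\int_Qg\cdot\nabla\varphi\,dx\qquad\text{for all non-negative }\varphi\in W^{1,2}_0(Q).
\end{equation}
Suppose that on $E:=\{v>0\}$ we have
\begin{equation}\label{eq:ell}
|\xi|^2\le a\xi\cdot\xi\le L|\xi|^2\qquad\text{for all }\xi\in\R^n,
\end{equation}
and that $|E|\le\e^{2n}L^{-\frac{n-1}2}$. Then
\begin{equation}\label{est:P1}
v(x)\le|x|_\infty+c_0\bigl(\e+\|g\|_{L^{n,1}(Q)}\bigr)\qquad\text{for almost every }x\in Q.
\end{equation}
\end{proposition}

No power of $L$ multiplies $g$ in \eqref{est:P1}. This is why the second restriction in \cite{BS24} disappears. To prove the proposition, we subtract from $v$ a barrier which equals $1$ on $\partial Q$ and grows only across slices on which the level set is small. We then raise the level, discard the few slices which have not become smaller, and repeat.

The proof in \cite{BS24} uses a Caccioppoli inequality for a nonlinear function of $|\nabla u|$, an optimization over radial cut-off functions, and an iteration on shrinking balls whose steps are defined through rearrangements. It then needs interpolation, an absorption lemma, and a global Lipschitz theorem from \cite{BB16} for the approximating problems. None of these is needed here. Apart from Sobolev's inequality and basic facts on $L^{n,1}$, we quote only the classical smoothness of solutions under nondegenerate standard growth.

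Several ideas are borrowed. The central one, that selecting good slices replaces $n$ by $n-1$, is due to Bella and Sch\"affner \cite{BS21,BS20,BS24}. Truncation on a fixed domain is Stampacchia's method \cite{Sta65}. Level increments that depend on the solution go back to Kilpel\"ainen and Mal\'y \cite{KM94}; they are used in \cite{BM20,BS24} and, on a fixed domain, in \cite[Lemma~12.1]{DM26}. Subtracting a barrier in a De Giorgi iteration appears for instance in \cite{CCV11}. Directional derivatives are truncated to the range where the equation is elliptic in \cite{CF14}. Choosing a point by a weighted maximum is a standard device, compare \cite{PQS07}, and our approximation follows the usual scheme, as in \cite{S24}.

We do not address the optimality of \eqref{eq:pq}; see the survey \cite{DM25}. The planar case with $f\equiv0$ is treated in \cite{S24}, and bounded minimizers with $f\in L^{n,1}$ in \cite{AT22}.

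\section{Preliminaries}

\subsection{Two classical facts}

If $N\ge2$ and $\phi\in W^{1,2}(\R^N)$ has compact support, then
\begin{equation}\label{eq:poincare}
\|\phi\|_{L^2(\R^N)}\le c(N)\|\nabla\phi\|_{L^{\frac{2N}{N+2}}(\R^N)}\le c(N)\,|\{\phi\ne0\}|^{\frac1N}\|\nabla\phi\|_{L^2(\R^N)}
\end{equation}
by the inequalities of Sobolev and H\"older. The second fact is used only qualitatively; see \cite[Chapter~4]{LU} or \cite[Chapters~7, 8 and 10]{Giu}.

\begin{lemma}\label{L:smooth}
Let $B$ be a ball, $1<q<\infty$ and $f\in C_c^\infty(B)$. Let $G\in C^\infty(\R^n)$ be such that all eigenvalues of $(1+|z|^2)^{\frac{2-q}2}\partial^2G(z)$, $z\in\R^n$, lie in a compact subset of $(0,\infty)$. Then every weak solution $u\in W^{1,q}(B)$ of $-\divv\partial G(\nabla u)=f$ belongs to $C^\infty(B)$.
\end{lemma}

\subsection{The Lorentz space $L^{n,1}$}

For an open set $U\subset\R^n$, the space $L^{n,1}(U)$ is defined by the norm
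$$
\|g\|_{L^{n,1}(U)}:=n\int_0^\infty|\{x\in U:|g(x)|>\lambda\}|^{\frac1n}\,d\lambda .
$$
This norm dominates $\|g\|_{L^n(U)}$ and is invariant under the rescaling $g\mapsto R\,g(x_0+R\,\cdot)$. Moreover, $C_c^\infty(U)$ is dense in $L^{n,1}(U)$.

\begin{lemma}\label{L:lorentz}
Let $n\ge3$, $r>0$ and $r_j:=2^{-j}r$. If the sets $E_j\subset U$ satisfy $|E_j|\le Cr_j^n$ for all $j\ge0$, then
$$
\sum_{j\ge0}r_j^{1-\frac n2}\|g\|_{L^2(E_j)}\le c(n,C)\|g\|_{L^{n,1}(U)}.
$$
\end{lemma}

\begin{proof}
Since $|g|=\int_0^\infty\chi_{\{|g|>\lambda\}}\,d\lambda$, Minkowski's inequality reduces the claim to the case $g=\chi_A$. Write $|A|=s^n$ with $s>0$. As $n>2$,
\[
\sum_{j\ge0}r_j^{1-\frac n2}|E_j\cap A|^{\frac12}\le C^{\frac12}\sum_{r_j\le s}r_j+s^{\frac n2}\sum_{r_j>s}r_j^{1-\frac n2}\le c(n,C)\,s.\qedhere
\]
\end{proof}

\section{Barriers and proof of Proposition~\ref{P:1}}

For $t\in(0,1)$ let $H_t$ be the union of the $2n$ hyperplanes $\{x_i=\pm t\}$. By Fubini's theorem, every non-negative $h$ which vanishes outside $Q$ satisfies
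\begin{equation}\label{eq:fubini}
\int_0^1\int_{H_t}h\,d\Hn\,dt=n\int_Qh\,dx.
\end{equation}
To a measurable set $T\subset(0,1)$ we associate the barrier
$$
\psi_T(x):=1-|T\cap(|x|_\infty,1)|,\qquad x\in\overline Q .
$$
It is Lipschitz and non-negative, it equals $1$ on $\partial Q$, and it increases when $T$ shrinks. Furthermore,
\begin{equation}\label{eq:psi}
|\nabla\psi_T(x)|=\chi_T(|x|_\infty)\quad\text{a.e.},\qquad\psi_T(x)\le|x|_\infty+|(0,1)\setminus T|.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:1}]
In this proof $\lesssim$ hides constants depending only on $n$. For $j\ge0$ define
$$
\e_j:=2^{-j}\e,\qquad\rho_j:=2^{-j}\e^2L^{-\frac12},\qquad r_j^{n-2}:=\e_j\rho_j^{n-3},
$$
so that $r_j=2^{-j}r_0$. From $\rho_0\le\e$ we get $\rho_0\le r_0$. Hence the assumption on $|E|$ implies
\begin{equation}\label{eq:start}
|E|\le\e\rho_0^{n-1}=\rho_0^2r_0^{n-2}\le r_0^n.
\end{equation}

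\step 1 Construction. Put $k_0:=0$, $E_0:=E$ and $T_{-1}:=(0,1)$. For $j\ge0$ define successively
\begin{gather*}
T_j:=\{t\in T_{j-1}:\Hn(E_j\cap H_t)\le\rho_j^{n-1}\},\qquad w_j:=(v-\psi_{T_j}-k_j)_+,\\
\Delta_j:=r_j^{1-\frac n2}\|\nabla w_j\|_{L^2(Q)},\qquad k_{j+1}:=k_j+\Delta_j,\qquad E_{j+1}:=\{w_j>\Delta_j\}.
\end{gather*}
Since $0\le w_j\le1-\psi_{T_j}$, we have $w_j\in W^{1,2}_0(Q)$, and we extend $w_j$ by zero. Since the barriers are non-negative and increase with $j$, we have $w_0\le v_+$ and $w_{j+1}\le(w_j-\Delta_j)_+$. Thus
$$
\{w_j>0\}\subset E_j\subset E\qquad\text{for all }j\ge0.
$$

\step 2 The sets $E_j$ are small and few slices are discarded. We claim that
\begin{equation}\label{est:sets}
|E_j|\lesssim r_j^n\qquad\text{and}\qquad|T_{j-1}\setminus T_j|\lesssim\e_j\qquad\text{for all }j\ge0.
\end{equation}
For $j=0$ this follows from \eqref{eq:start}, \eqref{eq:fubini} and Chebyshev's inequality. Now we prove it for the index $j+1$, where $j\ge0$. We may assume $\Delta_j>0$, because otherwise $E_{j+1}$ and $T_j\setminus T_{j+1}$ are null sets. Sobolev's inequality in $\R^n$ gives
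$$
|E_{j+1}|\lesssim\bigl(\Delta_j^{-1}\|\nabla w_j\|_{L^2(Q)}\bigr)^{\frac{2n}{n-2}}=r_j^n.
$$
Let $t\in T_j\setminus T_{j+1}$. Within $H_t$, the set $\{w_j>\Delta_j\}$ has measure larger than $\rho_{j+1}^{n-1}$, while $\{w_j>0\}$ has measure at most $\rho_j^{n-1}$. Applying \eqref{eq:poincare} with $N=n-1$ on each hyperplane of $H_t$, we find for almost every such $t$
$$
\Delta_j^2\rho_{j+1}^{n-1}\le\int_{H_t}w_j^2\,d\Hn\lesssim\rho_j^2\int_{H_t}|\nabla w_j|^2\,d\Hn.
$$
We integrate in $t$ and use \eqref{eq:fubini} and the definition of $\Delta_j$. This yields $|T_j\setminus T_{j+1}|\lesssim\rho_j^{3-n}r_j^{n-2}=\e_j$, which proves \eqref{est:sets}.

\step 3 The levels stay bounded. Test \eqref{eq:sub} with $w_j$ and set $X^2:=\int_Qa\nabla w_j\cdot\nabla w_j\,dx$. On $\{w_j>0\}$ we have \eqref{eq:ell} and $\nabla v=\nabla w_j+\nabla\psi_{T_j}$, and $\nabla w_j=0$ almost everywhere else. Hence $\|\nabla w_j\|_{L^2(Q)}\le X$. The Cauchy--Schwarz inequality, also for the symmetric form $a$, gives
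$$
X^2\le\int_Q(g-a\nabla\psi_{T_j})\cdot\nabla w_j\,dx\le X\Bigl(\|g\|_{L^2(E_j)}+L^{\frac12}\|\nabla\psi_{T_j}\|_{L^2(E_j)}\Bigr).
$$
By \eqref{eq:psi} and the definition of $T_j$,
$$
\|\nabla\psi_{T_j}\|_{L^2(E_j)}^2=|\{x\in E_j:|x|_\infty\in T_j\}|\le\int_{T_j}\Hn(E_j\cap H_t)\,dt\le\rho_j^{n-1}.
$$
Therefore
$$
\Delta_j\le r_j^{1-\frac n2}\|g\|_{L^2(E_j)}+L^{\frac12}\rho_j\e_j^{-\frac12}=r_j^{1-\frac n2}\|g\|_{L^2(E_j)}+2^{-\frac j2}\e^{\frac32}.
$$
Summing with the help of \eqref{est:sets} and Lemma~\ref{L:lorentz}, we obtain $k_j\lesssim\e+\|g\|_{L^{n,1}(Q)}$ for all $j$.

\step 4 Conclusion. For $x\in Q\setminus E_j$ we have $w_j(x)=0$. So \eqref{eq:psi}, \eqref{est:sets} and Step~3 give
$$
v(x)-|x|_\infty\le|(0,1)\setminus T_j|+k_j\lesssim\e+\|g\|_{L^{n,1}(Q)}.
$$
Since $|E_j|\to0$, this proves \eqref{est:P1}.
\end{proof}

\section{A priori estimate for smooth solutions}

From now on $n\ge3$ and $1<p\le q$ satisfy \eqref{eq:pq}, so that
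$$
\sigma:=p-\frac{n-1}2(q-p)\in(0,p].
$$

\begin{lemma}\label{L:apriori}
Let $K\ge1$ and $\tau>0$, and let $G\in C^\infty(\R^n)$ satisfy
\begin{equation}\label{ass:G}
K^{-1}|z|^{p-2}|\xi|^2\le\langle\partial^2G(z)\xi,\xi\rangle\le K(|z|^{p-2}+|z|^{q-2})|\xi|^2\qquad\text{for }|z|\ge\tau,\ \xi\in\R^n.
\end{equation}
If $u,f\in C^\infty(B_1)$ satisfy $-\divv\partial G(\nabla u)=f$ and $I:=\int_{B_1}|\nabla u|^p\,dx$, then
\begin{equation}\label{est:apriori}
\|\nabla u\|_{L^\infty(B_{1/2})}\le c(K,n,p,q)\Bigl(\tau+\|f\|_{L^{n,1}(B_1)}^{\frac1{p-1}}+I^{\frac1p}+I^{\frac1\sigma}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Here constants depend only on $K,n,p$ and $q$.

\step 1 Choice of a point and a direction. Let $\beta:=\frac n\sigma$ and let $x_0$ maximize $(\frac34-|x|)^\beta|\nabla u(x)|$ over $\overline B_{3/4}$. Set $d:=\frac34-|x_0|$ and $M:=|\nabla u(x_0)|$. Then $\|\nabla u\|_{L^\infty(B_{1/2})}\le4^\beta d^\beta M$, so it suffices to estimate $d^\beta M$. We may assume $d^\beta M>2\tau$, and hence $d>0$ and $M>2\tau$.

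Let $R:=\frac d{2\sqrt n}$. On the cube $x_0+RQ\subset B_{d/2}(x_0)$ we have $|\nabla u|\le2^\beta M$, by the choice of $x_0$. With $e:=\nabla u(x_0)/M$, define
$$
v(y):=\frac{\partial_eu(x_0+Ry)-\frac M2}{2^\beta M},\qquad y\in Q.
$$
Then $v\le1$ and $v(0)=2^{-\beta-1}$. For $y\in E:=\{v>0\}$ we have
\begin{equation}\label{eq:range}
\tau\le\tfrac M2\le|\nabla u(x_0+Ry)|\le2^\beta M.
\end{equation}
By \eqref{ass:G} and \eqref{eq:range}, there are constants $c_1,c_2\ge1$ such that
$$
a(y):=c_1M^{2-p}\,\partial^2G(\nabla u(x_0+Ry))
$$
satisfies \eqref{eq:ell} on $E$ with $L:=c_2\max\{1,M\}^{q-p}$. Differentiating the equation in the direction $e$ gives $\divv(a\nabla v)=\divv g$ in $Q$, where
$$
g(y):=-c_12^{-\beta}M^{1-p}R\,f(x_0+Ry)\,e,\qquad\|g\|_{L^{n,1}(Q)}\le c_1M^{1-p}\|f\|_{L^{n,1}(B_1)}.
$$

\step 2 Conclusion. Choose $\e:=2^{-\beta-3}c_0^{-1}$, so that $v(0)>2c_0\e$. Since $v$ is continuous, Proposition~\ref{P:1} shows that
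$$
\|g\|_{L^{n,1}(Q)}>\e\qquad\text{or}\qquad|E|>\e^{2n}L^{-\frac{n-1}2}.
$$
In the first case $d^\beta M\le M\lesssim\|f\|_{L^{n,1}(B_1)}^{1/(p-1)}$. In the second case we use $|E|\le R^{-n}(2/M)^pI$, which follows from \eqref{eq:range}, and obtain
$$
d^nM^p\lesssim L^{\frac{n-1}2}I\lesssim\max\{1,M\}^{p-\sigma}I.
$$
If $M\ge1$, this reads $(d^\beta M)^\sigma\lesssim I$. If $M\le1$, it gives $(d^\beta M)^p\lesssim I$, because $\beta p\ge n$ and $d<1$.
\end{proof}

\section{Proof of Theorem~\ref{T:1}}

Theorem~\ref{T:1} follows from this quantitative version.

\begin{theorem}\label{T:2}
Under the hypotheses of Theorem~\ref{T:1} there is $c=c(\nu,\Lambda,n,p,q)$ such that, for every ball $B\Subset\Omega$,
\begin{equation}\label{est:T2}
\|\nabla u\|_{L^\infty(\frac12B)}\le c\,\mathcal E^{\frac1p}+c\,\mathcal E^{\frac2{(n+1)p-(n-1)q}},\qquad\text{where}\quad\mathcal E:=\fint_BF(\nabla u)\,dx+\|f\|_{L^{n,1}(B)}^{\frac p{p-1}}.
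\end{equation}
\end{theorem}

The second exponent in \eqref{est:T2} is $\frac1\sigma$. The estimate implies that of \cite[Theorem~2]{BS24}, which has an additional term in $f$ and, for $n=3$, an arbitrarily small loss in this exponent.

\begin{proof}
Now $\lesssim$ hides constants depending only on $\nu,\Lambda,n,p$ and $q$. Replacing $u$ and $f$ by $R^{-1}u(x_0+R\,\cdot)$ and $Rf(x_0+R\,\cdot)$, we may assume $B=B_1$. Sobolev's inequality gives $fu\in L^1_{\rm loc}(\Omega)$. Hence $F(\nabla u)\in L^1_{\rm loc}(\Omega)$ and $\nabla u\in L^p_{\rm loc}(\Omega)$.

\step 1 Regularization. For $\delta\in(0,1)$ let $\zeta_\delta$ be a standard radial mollifier supported in $B_\delta$, and set
$$
F_\delta(z):=(F*\zeta_\delta)(z)+\delta(\delta^2+|z|^2)^{\frac q2}.
$$
Then $F_\delta\ge F$ by Jensen's inequality, and $F_\delta\to F$ locally uniformly as $\delta\to0$. If $|z|\ge\mu+2\delta$ and $|y-z|\le\delta$, then $y\neq0$ and $\frac12|z|\le(\mu^2+|y|^2)^{1/2}\le2|z|$. So, by \eqref{ass:F}, the function $G=F_\delta$ satisfies \eqref{ass:G} with $\tau=\mu+2\delta$ and $K\lesssim1$. For fixed $\delta$ it also satisfies the hypothesis of Lemma~\ref{L:smooth}. Indeed, the lower bound comes from the second summand, the first being convex, and the upper bound comes from \eqref{ass:G} and smoothness.

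For large $m\in\mathbb N$ let $\bar u_m:=u*\zeta_{1/m}\in C^\infty(\overline B)$. Choose $\delta_m\in(0,\frac1m)$ such that $F_{\delta_m}(\nabla\bar u_m)\le F(\nabla\bar u_m)+\frac1m$ in $B$. By Jensen's inequality,
\begin{equation}\label{est:recovery}
\limsup_{m\to\infty}\int_BF_{\delta_m}(\nabla\bar u_m)\,dx\le\lim_{m\to\infty}\int_{B_{1+1/m}}F(\nabla u)\,dx=\int_BF(\nabla u)\,dx.
\end{equation}
Take $f_m\in C_c^\infty(B)$ with $f_m\to f$ in $L^{n,1}(B)$. Let $u_m$ minimize $\int_BF_{\delta_m}(\nabla w)-f_mw\,dx$ among all $w\in\bar u_m+W^{1,q}_0(B)$. Then $-\divv\partial F_{\delta_m}(\nabla u_m)=f_m$, and $u_m\in C^\infty(B)$ by Lemma~\ref{L:smooth}.

\step 2 Uniform bounds. Set $\phi_m:=u_m-\bar u_m$. The minimality of $u_m$ and $F\le F_{\delta_m}$ give
\begin{equation}\label{est:min}
\int_BF(\nabla u_m)\,dx\le\int_BF_{\delta_m}(\nabla\bar u_m)\,dx+\int_Bf_m\phi_m\,dx.
\end{equation}
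By the inequalities of H\"older and Sobolev, the last integral is $\lesssim\|f_m\|_{L^n(B)}(\|\nabla u_m\|_{L^p(B)}+\|\nabla\bar u_m\|_{L^p(B)})$. Using $\nu|z|^p\le F(z)$, Young's inequality and \eqref{est:recovery}, we get
$$
\limsup_{m\to\infty}\int_B|\nabla u_m|^p\,dx\lesssim\mathcal E.
$$
Since also $\nu\mu^p\le\mathcal E$, Lemma~\ref{L:apriori} yields
\begin{equation}\label{est:um}
\limsup_{m\to\infty}\|\nabla u_m\|_{L^\infty(B_{1/2})}\lesssim\mathcal E^{\frac1p}+\mathcal E^{\frac1\sigma}.
\end{equation}

\step 3 Passage to the limit. Along a subsequence, $\phi_m\rightharpoonup\phi$ in $W^{1,p}_0(B)$, and hence in $L^{\frac n{n-1}}(B)$. Thus $\nabla u_m\rightharpoonup\nabla u+\nabla\phi$ in $L^p(B)$. Weak lower semicontinuity, \eqref{est:min} and \eqref{est:recovery} give
$$
\int_BF(\nabla u+\nabla\phi)-f\phi\,dx\le\int_BF(\nabla u)\,dx.
$$
Extend $\phi$ by zero and take an open set $\Omega'$ with $B\Subset\Omega'\Subset\Omega$. Then $\mathcal F(u+\phi,\Omega')\le\mathcal F(u,\Omega')$. The function $F$ is strictly convex, being convex with positive definite Hessian off the origin. So $\phi\ne0$ would imply $\mathcal F(u+\frac12\phi,\Omega')<\mathcal F(u,\Omega')$, contrary to Definition~\ref{def:min}. Therefore $\nabla u_m\rightharpoonup\nabla u$ in $L^p(B)$, and \eqref{est:T2} follows from \eqref{est:um}.
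\end{proof}

\end{document}
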